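\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newcommand{\ten}{\otimes_R}
\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{^{(#1)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\act}{\vartriangleright}
\newcommand{\rsum}{\sideset{}{'}\sum}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}

\title{Cyclic cohomology of bialgebroids\\ and a Hopf algebroid without coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine all cocyclic structures of Connes-Moscovici type on the cobar complex of an arbitrary bialgebroid with coefficients in an arbitrary comodule. No antipode, action or flatness is assumed: a Hopf condition and a stable anti-Yetter-Drinfeld action are recovered from the cyclic operator. For trivial coefficients, the relation $\tau_n^{n+1}=\id$ in any one degree $n\geq2$ implies all the axioms of a para-Hopf algebroid. We also show that coefficients need not exist. There is a Hopf algebroid, free over its base and with $S^4=\id$, that has no nonzero anti-Yetter-Drinfeld module. A second example shows that a Hopf algebroid in the sense of Lu need not be one in the sense of B\"ohm and Szlach\'anyi, which answers a question of theirs.

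\section{Introduction}

Every bialgebroid $H$ over an algebra $R$ has a cobar complex $H_\natural$. Hopf-cyclic cohomology began when Connes and Moscovici found a cyclic operator on this complex, first for Hopf algebras \cite{CM98} and then for the bialgebroid of transverse differential operators \cite{CM01}. Khalkhali and Rangipour \cite[Theorem 3.1]{KR} determined when their formula works. They start from an antialgebra map $T$ subject to two antipode axioms, and prove that $H_\natural$ is cocyclic exactly when two further identities hold. The resulting structure is called a para-Hopf algebroid.

Later work has mostly started from a Hopf structure. For Hopf algebroids in the sense of B\"ohm and Szlach\'anyi \cite{BSz}, Kowalzig and Posthuma \cite{KP} showed that $H_\natural$ is cocyclic if and only if $S^2=\id$. The stable anti-Yetter-Drinfeld (SAYD) modules of \cite{HKRS} were carried over to Schauenburg's left Hopf algebroids \cite{Sch} by B\"ohm and \c{S}tefan \cite{BS} and by Kowalzig and Kr\"ahmer \cite{KK}: each SAYD module $M$ makes the cobar complex $C(H,M)$ cocyclic. Two questions remain. Are the Hopf structure and the SAYD action forced by cyclicity? And does every Hopf algebroid have coefficients for which the theory exists?

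Our main result, Theorem \ref{main}, answers the first question for every bialgebroid and every comodule. We ask only that the cyclic operator be {\it equivariant}, meaning that it shifts right multiplications by one tensor factor, as the Connes-Moscovici operator does. Then the Galois map becomes bijective after tensoring with $M$, and the cyclic operator comes from a unique SAYD action on $M$. Conversely, these data always give a cocyclic module. In particular, a bialgebra over a field is a Hopf algebra if and only if $C(H,M)$ has an equivariant cocyclic structure for some $M\neq0$. For $M=R$, Theorem \ref{single} sharpens the theorem of \cite{KR}. If $T$ is any unital linear map for which the Connes-Moscovici formula makes sense, then $\tau_n^{n+1}=\id$ for a single $n\geq 2$ makes $T$ a para-antipode.

The second question has a positive answer when $R\neq[R,R]$, and in particular for Hopf algebras over a field. Thus the known examples without an antipode \cite{KRo} or without a modular pair in involution \cite{HK} still have nonzero coefficients. In general the answer is negative. Theorem \ref{none} gives a scalar extension of a commutative Hopf algebra, with $S^4=\id$, whose only anti-Yetter-Drinfeld module is zero. By the main theorem, none of its nonzero cobar complexes has an equivariant cocyclic structure. The same conclusion holds for Example \ref{lu}, a Hopf algebroid in the sense of Lu \cite{Lu} with $S^2=\id$. That example also settles the question, left open in the introduction of \cite{BSz}, whether Lu's notion is a special case of the one introduced there.

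Our proofs use trace functors, as in \cite{Kal,HKS,Ko}. For a given Hopf algebra and a given action, the role of the anti-Yetter-Drinfeld condition was analysed by Kaygun \cite{Kay}. A classification similar in spirit to ours, for duplicial structures on nerves of categories, is due to Garner, Lack and Slevin \cite{GLS}.

\section{Hopf algebroids and their coefficients}

In this section we fix the definitions, extend the notion of an SAYD module to arbitrary bialgebroids, and construct three examples.

Let $k$ be a commutative ring. A {\it bialgebroid} $(H,R,\alpha,\beta,\Delta,\epsilon)$ consists of the following.
\begin{itemize}
\item[BA1:] Two $k$-algebras $H$ and $R$, with an algebra map $\alpha:R\to H$ and an antialgebra map $\beta:R\to H$ whose images commute. Each left $H$-module, including $H$, is an $R$-bimodule by $rxr'=\alpha(r)\beta(r')x$.
\item[BA2:] A coassociative bimodule map $\Delta(h)=h\sw1\ten h\sw2$ that satisfies $h\sw1\beta(r)\ten h\sw2=h\sw1\ten h\sw2\alpha(r)$ and is unital and multiplicative.
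\item[BA3:] A bimodule map $\epsilon:H\to R$ that is a counit for $\Delta$, with $\epsilon(1)=1$ and $\epsilon(hg)=\epsilon(h\,\alpha\epsilon(g))=\epsilon(h\,\beta\epsilon(g))$.
\end{itemize}
(In \cite{KR} the last identity is derived from the para-antipode.) Left $H$-modules form a monoidal category under $\ten$, with $h\act(x\ten y)=h\sw1x\ten h\sw2y$. Its unit is $R$, with $h\act r=\epsilon(h\alpha(r))$. The maps $\Delta$ and $\epsilon$ are $H$-linear.

For a left $H$-module $X$, let $H\odot X$ be the quotient of $H\ot X$ by the relations $h\beta(r)\odot x=h\odot\beta(r)x$, with $H$ acting on the first factor. The {\it Galois map} is the $H$-linear map
$$G_X:H\odot X\to H\ten X,\qquad h\odot x\mapsto h\sw1\ten h\sw2x .$$
One calls $H$ a {\it left Hopf algebroid} if $G_H$ is bijective \cite{Sch}, and then writes $h_+\odot h_-=G_H^{-1}(h\ten1)$. For $R=k$ this means that $H$ is a Hopf algebra.

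A {\it para-antipode} \cite{KR} is an antialgebra map $T:H\to H$ such that
\begin{itemize}
\item[PH1)] $T\beta=\alpha$;
\item[PH2)] $T(h\sw1)h\sw2=\beta\epsilon T(h)$;
\item[PH3)] $T^2=\id$ and $T(h\sw1)\act(h\sw2\ten1)=1\ten T(h)$.
\end{itemize}
An antipode in the sense of Lu \cite{Lu} is an antiautomorphism $S$ satisfying PH1, PH2 and $m_H(\id\ot S)\gamma\Delta=\alpha\epsilon$ for some linear section $\gamma$ of $H\ot H\to H\ten H$. Here $m_H$ is the product. An antipode in the sense of B\"ohm and Szlach\'anyi is an antiautomorphism $S$ satisfying PH1, the second identity of PH3, and $S^{-1}(h\sw2)\act(1\ten h\sw1)=S^{-1}(h)\ten1$. A bialgebroid with an antipode of the latter kind is left Hopf \cite{BSz}.

A {\it comodule} is a left $R$-module $M$ with a coassociative, counital, left $R$-linear map $\lambda(m)=m\sw{-1}\ten m\sw0\in H\ten M$. It has an induced right $R$-action, and by \cite[Section 2]{KK}
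\begin{equation}\label{induced}
m\cdot r:=\epsilon(m\sw{-1}\alpha(r))m\sw0,\qquad
m\sw{-1}\beta(r)\ten m\sw0=m\sw{-1}\ten m\sw0\cdot r .
\end{equation}

We say that $H$ is {\it Hopf along} a left $R$-module $M$ if $G_H\ten\id_M$ is bijective. Tensoring the second copy of $H$ with $X$ over $H$, we see that $G_X\ten\id_M$ is then bijective for every $X$.

For a right $H$-module $M$ we put $F(X)=M\ot_HX$ and write $[m;x]$ for $m\ot_Hx$.

\begin{lem}\label{j}
Let $M$ be a right $H$-module, regarded as a left $R$-module by $rm=m\beta(r)$. If $H$ is Hopf along $M$, then the natural map
$$j:X\ten M\to F(H\ten X),\qquad x\ten m\mapsto[m;1\ten x]$$
is bijective for every left $H$-module $X$.
\end{lem}

\begin{proof}
Put $Y=H\ten X$. Since $G_X\ten\id_M$ is bijective, we can define $\psi:Y\ten M\to X\ten M$ by $\psi(G_X(h\odot x)\ten m)=x\ten mh$. Consider the map
$$(H\odot Y)\ten M\to X\ten M,\qquad (g\odot y)\ten m\mapsto\psi((g\act y)\ten m)-\psi(y\ten mg).$$
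It vanishes when $y$ is in the image of $G_X$. It therefore factors through $(H\odot Z)\ten M\cong H\ten Z\ten M$, where $Z$ is the cokernel of $G_X$. But $Z\ten M=0$. Hence $\psi$ descends to $F(Y)$. It is inverse to $j$, because the elements $[m;G_X(h\odot x)]=[mh;1\ten x]$ span $F(Y)$.
\end{proof}

\begin{definition}\label{cc}
A {\it cyclic coefficient} over a bialgebroid $H$ is a comodule $M$ with a right $H$-action such that
\begin{itemize}
\item[CC1)] $m\beta(r)=rm$ and $m\alpha(r)=m\cdot r$;
\item[CC2)] $H$ is Hopf along $M$;
\item[CC3)] $[(mh)\sw0;1\ten(mh)\sw{-1}]=[m\sw0;h\sw2\ten m\sw{-1}h\sw1]$ in $F(H\ten H)$;
\item[CC4)] $m\sw0m\sw{-1}=m$.
\end{itemize}
\end{definition}

The right side of CC3 is well defined by CC1 and (\ref{induced}). If $H$ is left Hopf, then CC2 is automatic and $j^{-1}[m;h\ten x]=h_-x\ten mh_+$. In that case CC1 and CC3 define an anti-Yetter-Drinfeld module and CC4 is stability, so cyclic coefficients are the SAYD modules of \cite{BS,KK}.

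For a cyclic coefficient, CC1 and CC3 show that
\begin{equation}\label{t}
\begin{gathered}
t_{X,Y}:F(X\ten Y)\to F(Y\ten X),\\
[m;x\ten y]\mapsto[m\sw0;y\ten m\sw{-1}x]
\end{gathered}
\end{equation}
is well defined and natural in the $H$-modules $X$ and $Y$. Coassociativity, counitality and CC4 give, respectively,
\begin{equation}\label{trace}
t_{X\ten Y,Z}=t_{Y,Z\ten X}\,t_{X,Y\ten Z},\qquad t_{R,X}=\id,\qquad t_{X,R}=\id .
\end{equation}
Thus $F$ is a trace functor in the sense of \cite{Kal}.

We turn to the examples. The first extends the familiar SAYD structure on the regular module of a Hopf algebra.

\begin{example}\label{canonical}
Let $H$ be left Hopf, and put
$$J=\sum_{r\in R}(\alpha(r)-\beta(r))H,\qquad M=H/J .$$
Then $F(X)=X/[R,X]$, so the flip induces natural maps $t_{X,Y}$ satisfying (\ref{trace}). Define $rm=m\beta(r)$ and $\lambda(m)=j^{-1}t_{H,H}[m;1\ten1]$. By naturality the flip is given by (\ref{t}).

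The axioms now follow from Lemma \ref{j}. Evaluating (\ref{t}) on $[m;1\ten\beta(r)]$ shows that $\lambda$ is $R$-linear. The first identity in (\ref{trace}), evaluated on $[m;1\ten1\ten1]$, gives coassociativity. The second, on $[m;r\ten1]$, gives $m\alpha(r)=\epsilon(m\sw{-1}\alpha(r))m\sw0$, hence counitality and CC1. The third gives CC4. Applying (\ref{t}) to $[mh;1\ten1]=[m;\Delta(h)]$ gives CC3.

So $H/J$ is a cyclic coefficient. The counit maps it onto $R/[R,R]$, so it is nonzero whenever $R\neq[R,R]$.
\end{example}

\begin{example}\label{lu}
Let $k$ be a field and $R\neq0$ an algebra with elements $x,y$ such that $yx-xy=1$. One may take the Weyl algebra, or $M_2(k)$ in characteristic $2$. Let $B$ be the bialgebra with basis $1,e$, where $e$ is a grouplike idempotent. Let $b\mapsto\bar b$ be the algebra involution with $\bar e=1-e$, and put $\chi(b)=\epsilon(\bar b)$. Then
\begin{equation}\label{chi}
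\overline{b\sw1}\,b\sw2=b\sw1\,\overline{b\sw2}=\chi(b)1 .
\end{equation}
As in \cite[Example 2.1]{KR}, $H=R\ot B\ot R^{op}$ is a bialgebroid over $R$. The maps $\alpha,\beta$ are the inclusions of the outer factors, $\epsilon(r\ot b\ot r')=\epsilon(b)rr'$, and
$$\Delta(r\ot b\ot r')=(r\ot b\sw1\ot1)\ten(1\ot b\sw2\ot r').$$
The map $S(r\ot b\ot r')=r'\ot\bar b\ot r$ is an involutive antiautomorphism. It satisfies PH1, and PH2 follows from (\ref{chi}).

The element $z=\beta(x)\ot\alpha(y)-1\ot\alpha(xy)$ of $H\ot H$ projects to zero in $H\ten H$, while $m_H(\id\ot S)z=\beta(yx-xy)=1$. Identify $H\ten H$ with $R\ot B\ot R\ot B\ot R^{op}$, and define a section by
\begin{align*}
\gamma(r\ot b\ot r'\ot b'\ot r'')={}&(r\ot b\ot1)\ot(r'\ot b'\ot r'')\\
&+(\epsilon-\chi)(b)\,\epsilon(b')\,(\alpha(rr'r'')\ot1)z .
\end{align*}
By (\ref{chi}) we have $m_H(\id\ot S)\gamma\Delta=\alpha\epsilon$. So $H$ is a Hopf algebroid in the sense of Lu, with $S^2=\id$.

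However, $G_H(e\odot(1-e))=e\ten e(1-e)=0$. For $0\neq m\in M$, the element $(e\odot(1-e))\ten m$ is nonzero in $(H\odot H)\ten M\cong R\ot B\ot R\ot B\ot M$. Hence $H$ is not Hopf along any nonzero module. In particular it is not left Hopf, and it has no antipode in the sense of \cite{BSz}.
\end{example}

The third example is a Hopf algebroid in all three senses. Its construction occupies the rest of this section.

\begin{theorem}\label{none}
There is a bialgebroid $H$ over a $\mathbb C$-algebra $R\neq0$ with the following properties.
\begin{itemize}
\item[1)] $H$ is free as a left and as a right $R$-module.
\item[2)] $H$ has an antipode $S$, in the sense of both Lu and B\"ohm-Szlach\'anyi, with $S^4=\id$.
\item[3)] Every comodule with a right $H$-action satisfying {\rm CC1} is zero. In particular $H$ has no nonzero anti-Yetter-Drinfeld module, stable or not.
\end{itemize}
\end{theorem}

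We use scalar extensions. Let $K$ be a commutative Hopf algebra with antipode $S_K$. Let $R$ be a left $K$-module algebra and a right $K$-comodule algebra, with coaction $\rho(x)=x\sw0\ot x\sw1$, such that
\begin{gather}
(h\sw1\cdot x\sw0)\ot h\sw2x\sw1=\rho(h\sw2\cdot x)(1\ot h\sw1),\label{yd}\\
y\sw0(y\sw1\cdot x)=xy .\label{bc}
\end{gather}
By a theorem of Brzezi\'nski and Militaru \cite{BM}, completed by Stoji\'c \cite{St}, the smash product $R\#K$ is a Hopf algebroid over $R$ in the sense of both Lu and B\"ohm-Szlach\'anyi, with
\begin{gather*}
\alpha(x)=x\#1,\qquad\beta(x)=x\sw0\#x\sw1,\qquad\epsilon(x\#h)=\epsilon(h)x,\\
\Delta(x\#h)=(x\#h\sw1)\ten(1\#h\sw2),\\
S(x\#h)=(1\#S_K(h)x\sw1)(x\sw0\#1).
\end{gather*}
A basis of $K$ is a basis over $\alpha(R)$ and over $\beta(R)$, since $x\ot h\mapsto x\sw0\ot x\sw1h$ is bijective. The algebra map $S^2$ fixes $K$ and acts on $R$ by $\theta(x)=x\sw1\cdot x\sw0$.

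We take $K=\mathcal O(SL_2)$ and build $R$ from a representation of the Temperley-Lieb category. This is an algebraic version of the method of Neshveyev and Yamashita \cite{NY}. Our representation is chosen so that it contains a unilateral shift, which will make the class of $1$ in $H/J$ the trace of a commutator.

Let $\zeta=\sqrt{-1}$ and $I=\mathbb Z\setminus\{2,-2\}$. Functions on $I^n$ are extended by zero to $\mathbb Z^n$. Call $f:\mathbb Z\to\mathbb C$ {\it alternating} if $f(p+1)=-f(p)$ for all but finitely many $p$, and then put
$$\rsum_pf(p)=\frac12\sum_{p\in\mathbb Z}\big(f(p)+f(p+1)\big).$$
This functional is translation invariant, and it is the usual sum if $f$ has finite support. Its value on the function $(-1)^p$ on $I$ is $-2$.

A {\it kernel} is a function $\kappa$ on $I^2$ such that $\kappa(p,q)=0$ for large $|p+q|$, and $\kappa(p+1,q-1)=\zeta\kappa(p,q)$ for all but finitely many $(p,q)$. An example is $c(p,q)=\zeta^p\delta_{p+q,0}$. A function on $I^n$ is {\it basic} if it is a product over the blocks of a noncrossing partition of $\{1,\dots,n\}$ into singletons and pairs. Here a singleton $\{a\}$ contributes a finitely supported function of $p_a$, and a pair $a<b$ contributes a kernel $\kappa(p_a,p_b)$. Let $P_n$ be the span of the basic functions, with $P_0=\mathbb C$. Let $c_a:P_n\to P_{n+2}$ insert the factor $c$ at the places $a,a+1$, and let $d_a$ contract these places:
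$$(d_af)(p_1,\dots,p_n)=\rsum_p\zeta^pf(p_1,\dots,p_{a-1},p,-p,p_a,\dots,p_n).$$

\begin{lem}\label{tl}
The maps $d_a:P_{n+2}\to P_n$ are well defined and the Temperley-Lieb relations hold: $d_ac_a=-2$, $d_{a\pm1}c_a=\id$, and operators at disjoint places commute after renumbering.
\end{lem}

\begin{proof}
Let $f$ be basic. If $\{a,a+1\}$ is a block, the summand is a multiple of $\zeta^p\kappa(p,-p)$, which is alternating. In all other cases the sum is finite. If $a$ or $a+1$ is a singleton, the two factors involved are replaced by a scalar or by a finitely supported function of one variable. If both lie in pairs, these pairs merge without creating a crossing, and the new factor is one of
$$\sum_r\zeta^r\kappa(p,r)\kappa'(-r,q),\quad
\sum_r\zeta^r\kappa(q,r)\kappa'(p,-r),\quad
\sum_r\zeta^r\kappa(r,q)\kappa'(-r,p).$$
These are kernels. To see this, replace $(p,q)$ by $(p+1,q-1)$, and replace $r$ by $r-1$ in the first sum and by $r+1$ in the other two.

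We have $d_1c=\sum'_{p\in I}\zeta^{2p}=-2$. The sums defining $d_{a\pm1}c_a$ have a single term, with coefficient $1$. Insertions clearly commute with operators at other places.

It remains to compare the two orders of contraction at $a,a+1$ and $b,b+1$, where $a+1<b$. Fix the other variables and let $\Phi(p,q)$ be the summand. If no block joins the two pairs of places, $\Phi$ is a product of a function of $p$ and a function of $q$. If exactly one block does, $\Phi$ has finite support. If two blocks do, they are $\{a,b+1\}$ and $\{a+1,b\}$, and $\Phi$ is a multiple of $\zeta^{p+q}\kappa(p,-q)\kappa'(-p,q)$. It is then supported on finitely many diagonals and is alternating on each. By translation invariance, both iterated sums equal $\sum_e\sum'_p\Phi(p,p+e)$.
\end{proof}

Put $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $D=\Omega^{-1}=\Omega^t=-\Omega$. Let $R_0$ be spanned by symbols $f_\bi$, linear in $f\in P_n$, where $n\geq0$ and $\bi\in\{1,2\}^n$, subject to
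\begin{equation}\label{rel}
(c_af)_{\bi\,ij\,\bj}=\Omega_{ij}f_{\bi\bj},\qquad
(d_af)_{\bi\bj}=\sum_{i,j}D_{ij}f_{\bi\,ij\,\bj}
\end{equation}
for $\bi$ of length $a-1$. The operators $c_a,d_a$ commute with tensoring by a fixed function. Hence $f_\bi g_\bj=(f\ot g)_{\bi\bj}$ makes $R_0$ an algebra, with unit $1\in P_0$.

\begin{lem}
$R_0\neq0$.
\end{lem}

\begin{proof}
Let $V=\mathbb C^2$. By the fundamental theorems of invariant theory \cite{RTW}, sending $c$ to $\Omega$ and $d$ to $D$ identifies the Temperley-Lieb category of loop value $-2$ with the category of $SL_2$-maps between the $V^{\ot n}$. By Lemma \ref{tl}, each $SL_2$-map $\varphi:V^{\ot m}\to V^{\ot n}$ therefore gives a map $\varphi_P:P_m\to P_n$, functorially in $\varphi$.

Extend $f_\bi$ linearly to symbols $f_\xi$ with $\xi\in(V^{\ot n})^*$. The relations (\ref{rel}) read $(\varphi_Pf)_\xi=f_{\xi\varphi}$. Let $\bar\xi$ be the invariant component of $\xi$, so that $\overline{\xi\varphi}=\bar\xi\varphi$. Then $f_\xi\mapsto\bar\xi_P(f)$ is a well defined functional on $R_0$, and it takes $1$ to $1$.
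\end{proof}

The algebra $K_0=\mathcal O(SL_2)$ is generated by the entries of a matrix $U=(u_{ij})$ subject to $U\Omega U^t=\Omega=U^t\Omega U$. These relations imply that the entries commute. The coproduct is $\Delta u_{ij}=\sum_lu_{il}\ot u_{lj}$. For $f\in P_n$ define $Wf\in P_{n+2}$ by $(Wf)(p,\mathbf p,q)=c(p,q)f(\mathbf p)$, and put
$$\rho(f_\bi)=\sum_\bj f_\bj\ot u_{j_1i_1}\cdots u_{j_ni_n},\qquad
u_{ij}\cdot f_\bm=\sum_lD_{il}(Wf)_{l\bm j}.$$

\begin{lem}\label{ydalg}
These formulas make $R_0$ a module and comodule algebra over $K_0$ satisfying (\ref{yd}), (\ref{bc}) and $\theta^2=\id$.
\end{lem}

\begin{proof}
The relations of $K_0$ show that $\rho$ respects (\ref{rel}), and it is clearly a multiplicative coaction. The operators $u_{ij}$ respect (\ref{rel}) because $Wc_a=c_{a+1}W$ and $Wd_a=d_{a+1}W$. For $f\in P_n$ and $g\in P_m$ we have the following identities, in which every contraction is a sum with at most one term:
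\begin{gather}
d_{n+3}W^2f=c\ot f,\qquad d_1W^2f=f\ot c,\label{w1}\\
d_{n+2}(Wf\ot Wg)=W(f\ot g),\qquad d_1\cdots d_m(g\ot W^mf)=f\ot g,\label{w2}\\
(d_1\cdots d_nW^nf)(\mathbf p)=(-1)^{p_1+\dots+p_n}f(\mathbf p).\label{w3}
\end{gather}
Now
$$u_{ij}\cdot(u_{i'j'}\cdot f_\bm)=\sum_{l,l'}D_{il}D_{i'l'}(W^2f)_{ll'\bm j'j}.$$
By (\ref{w1}), summing this against $\Omega_{jj'}=D_{j'j}$ gives $(D\Omega D^t)_{ii'}f_\bm=\Omega_{ii'}f_\bm$. Since $D^t\Omega D=-D$, summing it against $\Omega_{ii'}$ gives $-\Omega_{j'j}f_\bm=\Omega_{jj'}f_\bm$. So $K_0$ acts. The first identity of (\ref{w2}) and $W1=c$ say that $R_0$ is a module algebra.

Condition (\ref{yd}) is multiplicative in $h$, so we may take $h=u_{ij}$. For $x=f_\bm$, its right side is
$$\sum (Wf)_{l''\bm'j'}\ot u_{il}D_{ll'}u_{l''l'}\;u_{m'_1m_1}\cdots u_{m'_nm_n}\;u_{j'j},$$
summed over $l,l',l'',\bm',j'$. This equals the left side, because $UDU^t=D$.

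Finally, iterating the action gives
$$u_{j_mi_m}\cdots u_{j_1i_1}\cdot f_\bm=\sum D_{j_1l_1}\cdots D_{j_ml_m}(W^mf)_{l_m\dots l_1\bm\, i_1\dots i_m}.$$
Multiplying on the left by $g_\bj$, summing over $\bj$, and using the second identity of (\ref{w2}), we obtain (\ref{bc}). Taking instead $m=n$ and $\bm=\bj$, we obtain $\theta(f_\bi)=(-1)^n(d_1\cdots d_nW^nf)_\bi$. So $\theta^2=\id$ by (\ref{w3}).
\end{proof}

\begin{prop}\label{one}
In $H_0=R_0\#K_0$, the right ideal $J$ generated by the elements $\alpha(r)-\beta(r)$ contains $1$.
\end{prop}

\begin{proof}
Let $A$ be the $I\times I$ matrix with $A_{p+1,p}=1$ for $p\geq3$ and all other entries zero. Let $A'$ be its transpose. Then $A'A-AA'$ is the matrix unit $E_{33}$. For each of the matrices $L$ occurring here, $\kappa_L(p,q)=\zeta^{-q}L_{p,-q}$ is a kernel, and $d_2(\kappa_L\ot\kappa_{L'})=\kappa_{LL'}$. Moreover $\kappa_{E_{33}}=g\ot g'$ with $g(p)=\delta_{p,3}$ and $g'(p)=\zeta^3\delta_{p,-3}$, and $d_1(g'\ot g)=1$.

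Form the following $2\times2$ matrices, column and row over $R_0$:
$$s=\big((\kappa_A)_{ij}\big)D,\quad s'=\big((\kappa_{A'})_{ij}\big)D,\quad
v=(g_1,g_2)^t,\quad w=(g'_1,g'_2)D .$$
By (\ref{rel}) they satisfy
$$s's-ss'=vw,\qquad wv=1 .$$
We compute in the tensor product algebra $R_0\ot K_0$, identified with $H_0$ as a vector space. Put $Q=(U^t)^{-1}$. Since $UD=DQ$, we have $\rho(s')=U^ts'Q$ and $\rho(v)=U^tv$. The images of $\alpha$ and $\beta$ commute, so $\beta(x)(y\#h)=yx\sw0\#x\sw1h$. Hence
$$(x\ot1)z\equiv z\rho(x)\pmod J\qquad(x\in R_0,\ z\in R_0\ot K_0).$$
Applying this to the entries of $s'$ and of $v$, we get
$$\tr(s'sQ)\equiv\tr(sQ\,U^ts'Q)=\tr(ss'Q),\qquad \tr(vwQ)\equiv wQ\,U^tv=1 .$$
Therefore $1\equiv\tr((s's-ss')Q)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Let $R_\nu,K_\nu,H_\nu$ $(\nu\geq1)$ be copies of $R_0,K_0,H_0$. Form the infinite tensor products $R=\bigotimes R_\nu$ and $K=\bigotimes K_\nu$, with the factorwise action and coaction. The conclusions of Lemma \ref{ydalg} persist. So $H=R\#K=\bigotimes H_\nu$ has properties 1) and 2).

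Let $M$ satisfy CC1, let $m\in M$, and write $\lambda(m)$ as a finite sum $\sum h_l\ten m_l$. For large $\nu$ the subalgebra $H_\nu$ commutes with every $h_l$. For $r\in R_\nu$ we then have
$$m\alpha(r)=\sum\epsilon(h_l\alpha(r))m_l=\sum\epsilon(\alpha(r)h_l)m_l=rm=m\beta(r).$$
Proposition \ref{one}, applied to $H_\nu$, gives $m=0$.
\end{proof}

\begin{remark}
This $H$ has no nonzero anti-Yetter-Drinfeld {\it contramodule} $N$ either. We use only the following part of the definition \cite[Section 7]{KS}. Since $K$ gives a basis of $H$ over $\beta(R)$, the contraaction is a map $\Gamma:\mathrm{Hom}(K,N)\to N$ with
$$\Gamma(\epsilon(-)n)=n,\qquad\Gamma\big(g\mapsto\Gamma(\Phi(g\ot-))\big)=\Gamma(\Phi\Delta)$$
for $\Phi:K\ot K\to N$. Moreover $N$ is a left $H$-module, with $\alpha(r)n=\Gamma(h\mapsto\beta(h\cdot r)n)$.

The convolution algebra $K^*$ acts on $N$ by $\phi n=\Gamma(\phi(-)n)$, and $\phi\,\Gamma(f)=\Gamma(\phi*f)$. Let $\pi_\nu\in K^*$ be the normalized Haar functional on $K_\nu$, tensored with the counits of the other factors. Its invariance gives $\pi_\nu(\alpha(r)n)=\pi_\nu(\beta(r)n)$ for $r\in R_\nu$. So $\pi_\nu N=0$ by Proposition \ref{one}. The idempotents $\phi_\nu=\pi_\nu\prod_{\mu<\nu}(\epsilon-\pi_\mu)$ thus annihilate $N$. Their sum is finite on each element of $K$, and equals $\epsilon$. Taking $\Phi(g\ot h)=\sum_\nu\phi_\nu(g)\phi_\nu(h)n$ above yields $n=0$.
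\end{remark}

\section{Cyclic cohomology of bialgebroids}

In this section we show that cyclic coefficients are the only source of cyclic operators of Connes-Moscovici type, and we draw some consequences.

Let $H$ be any bialgebroid and $M$ any comodule. The cobar complex $C(H,M)$ is the cosimplicial module $C^n=H^{\ten n}\ten M$. The coface $\delta_0:C^{n-1}\to C^n$ inserts $1$ in front, $\delta_i$ applies $\Delta$ to the $i$-th factor for $0<i<n$, and $\delta_n$ applies $\lambda$. The codegeneracy $\sigma_i:C^{n+1}\to C^n$, $0\leq i\leq n$, applies $\epsilon$ to the factor $i+1$. A {\it cocyclic structure} is a family of $k$-linear maps $\tau_n:C^n\to C^n$ such that
\begin{gather*}
\tau_n\delta_i=\delta_{i-1}\tau_{n-1},\qquad\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1}\qquad(1\leq i\leq n),\\
\tau_n\delta_0=\delta_n,\qquad\tau_n\sigma_0=\sigma_n\tau_{n+1}^2,\qquad\tau_n^{n+1}=\id .
\end{gather*}

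\begin{definition}
Let $\mu_i(g)$ denote right multiplication by $g\in H$ on the $i$-th factor. A cocyclic structure is {\it equivariant} if $\tau_n\mu_{i+1}(g)=\mu_i(g)\tau_n$ for all $g$ and $1\leq i<n$.
\end{definition}

The operators of \cite{CM98,CM01,KR,KP,KK} are equivariant. Some condition of this kind is unavoidable: by the theorem of Dwyer and Kan \cite{DK}, every cosimplicial module has a cocyclic structure, obtained by taking the second differential on the normalized complex to be zero.

\begin{theorem}\label{main}
Let $H$ be a bialgebroid and $M$ a comodule. The equivariant cocyclic structures on $C(H,M)$ are in bijection with the right $H$-actions that make $M$ a cyclic coefficient. The correspondence is given by
\begin{equation}\label{corr}
mh=\sigma_0\tau_1(h\ten m),\qquad \tau_n(x\ten m)=j^{-1}[m\sw0;x\ten m\sw{-1}],
\end{equation}
where $x\in H^{\ten n}$. In particular, no such structure exists unless $H$ is Hopf along $M$.
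\end{theorem}

\begin{proof}
Let $\tau$ be an equivariant cocyclic structure. We first prove CC2. We have $G_H(h\odot g)\ten m=\mu_2(g)\delta_1(h\ten m)$ and $\tau_2\delta_1=\delta_0\tau_1$, so
\begin{equation}\label{key}
\tau_2\big(G_H(h\odot g)\ten m\big)=g\ten\tau_1(h\ten m).
\end{equation}
Give $C^1$ a second left $R$-action by $r*(h\ten m)=h\beta(r)\ten m$. Use (\ref{key}) on both sides of $h\beta(r)\odot1=h\odot\beta(r)$ and apply $\sigma_0$. This gives the first of the identities
\begin{equation}\label{lin}
\tau_1(r*y)=r\,\tau_1(y),\qquad\tau_1(ry)=r*\tau_1(y),
\end{equation}
and the second follows from $\tau_1^2=\id$. The map $(h\odot g)\ten m\mapsto g\ten(h\ten m)$ identifies $(H\odot H)\ten M$ with $H\ten(C^1,*)$. Then (\ref{key}) reads
$$\tau_2\circ(G_H\ten\id_M)=\id_H\ten\tau_1 .$$
As $\tau_1$ and $\tau_2$ are bijective, $H$ is Hopf along $M$.

Next we construct the action. Put $\eta_n=\sigma_n\tau_{n+1}:C^{n+1}\to C^n$ and $mh=\eta_0(h\ten m)$. The cocyclic relations give
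$$\eta_0\delta_0=\id,\qquad\eta_n\delta_{n+1}=\tau_n,\qquad\eta_n\delta_1=\delta_0\eta_{n-1}\quad(n\geq1),$$
and
$$\eta_0\eta_1=\sigma_0\sigma_0\tau_2^2=\sigma_0\sigma_1\tau_2^2=\eta_0\sigma_0 .$$
Thus $m1=m$, and $\eta_n$ takes $h\sw1\ten\cdots\ten h\sw{n+1}\ten m$ to $1\ten\cdots\ten1\ten mh$. Equivariance gives $\eta_n\mu_{i+1}(g)=\mu_i(g)\eta_n$ for $1\leq i\leq n$. Hence, for $n\geq1$ and $x\in H^{\ten n}$,
\begin{equation}\label{eta}
\eta_n\big((h\act(1\ten x))\ten m\big)=x\ten mh .
\end{equation}
Evaluating $\eta_0\eta_1=\eta_0\sigma_0$ on $h\sw1\ten h\sw2g\ten m$, we find $(mh)g=m(hg)$. So $M$ is a right $H$-module.

Take $y=1\ten m$ in (\ref{lin}), so that $\tau_1(y)=\lambda(m)$, and apply $\sigma_0$. We get $m\beta(r)=rm$ and $m\alpha(r)=\epsilon(m\sw{-1}\beta(r))m\sw0=m\cdot r$. This is CC1. The relation $\eta_0\delta_1=\tau_0=\id$ is CC4.

Lemma \ref{j} now applies. We claim that $j\eta_n(y\ten m)=[m;y]$ for all $y\in H^{\ten(n+1)}$. For $n=0$ this is the definition of the action. For $n\geq1$ it holds on the elements in (\ref{eta}), and these span $C^{n+1}$ by CC2. Together with $\tau_n=\eta_n\delta_{n+1}$, the claim gives the second formula in (\ref{corr}). So the action determines $\tau$.

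To prove CC3, consider the involution $t=j\tau_1j^{-1}$ of $F(H\ten H)$. By (\ref{corr}),
$$t[m;1\ten g]=[m\sw0;g\ten m\sw{-1}].$$
The elements $[m;1\ten g]$ span, so $t\mu_2(h)=\mu_1(h)t$. Since $t^2=\id$, it follows that $t\mu_1(h)=\mu_2(h)t$ as well. Hence
$$t[m;h\ten g]=[m\sw0;g\ten m\sw{-1}h].$$
Applying $t$ to $[mh;1\ten1]=[m;h\sw1\ten h\sw2]$ gives CC3.

Conversely, let $M$ be a cyclic coefficient. We use the standard construction of a cocyclic module from a trace functor and a coalgebra (cf.\ \cite{BS,HKS}). Number the factors of $H^{\ten(n+1)}$ from $0$ to $n$, and let $\tau_n=t_{H,H^{\ten n}}$ on $F(H^{\ten(n+1)})$. Identify this module with $C^n$ by $j$. Then $\tau_n$ is the operator in (\ref{corr}). The coface $\delta_i$ becomes $\Delta$ on the factor $i$ for $i<n$, the last coface $\delta_n$ becomes $\tau_n\delta_0$, and $\sigma_i$ becomes $\epsilon$ on the factor $i+1$.

Naturality of $t$ in its second argument gives $\tau_n\delta_i=\delta_{i-1}\tau_{n-1}$ for $1\leq i<n$, and $\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1}$ for $1\leq i\leq n$. By (\ref{trace}),
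$$\tau_n^{\,l}=t_{H^{\ten l},\,H^{\ten(n+1-l)}}\qquad(1\leq l\leq n+1).$$
For $l=2$, naturality in the first argument gives $\tau_n\delta_n=\tau_n^2\delta_0=\delta_{n-1}\tau_{n-1}$ and $\tau_n\sigma_0=\sigma_n\tau_{n+1}^2$. For $l=n+1$ we get $\tau_n^{n+1}=\id$. So $\tau$ is a cocyclic structure, and it is equivariant because $j$ is natural. Finally $j\sigma_0\tau_1(h\ten m)=[m;h]=j(mh)$, so the action recovered from $\tau$ is the given one.
\end{proof}

For faithfully flat $M$, condition CC2 says that $H$ is left Hopf. We obtain a converse to the theorem of \cite{BS,KK}.

\begin{corollary}\label{ff}
Let $M$ be faithfully flat over $R$, and let $\tau$ be an equivariant cocyclic structure on $C(H,M)$. Then $H$ is left Hopf, and there is a unique SAYD action on $M$ such that
$$\tau_n(h\ten x\ten m)=\big(h_-\act(x\ten m\sw{-1})\big)\ten m\sw0h_+$$
for all $n\geq1$ and $x\in H^{\ten(n-1)}$. \qed
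\end{corollary}

\begin{corollary}
Let $R$ be semisimple and finitely generated as a module over its centre. A bialgebroid $H$ over $R$ is left Hopf if and only if $C(H,M)$ has an equivariant cocyclic structure for some comodule $M$ that is faithful over $R$. In particular, a bialgebra over a field is a Hopf algebra if and only if this holds for some $M\neq0$.
\end{corollary}

\begin{proof}
A faithful module over a semisimple ring is faithfully flat, so one direction is Corollary \ref{ff}. For the other, take $M=H/J$ from Example \ref{canonical}. If $r$ annihilates $M$, then $\beta(r)\in J$, and so $r\in[R,R]$. The reduced traces show that $[R,R]$ contains no nonzero ideal. Hence $M$ is faithful.
\end{proof}

We now take $M=R$ with $\lambda=\alpha$, so that $C(H,R)=H_\natural$. For an equivariant cocyclic structure put $T=\tau_1$. The relation $\tau_n\delta_n\cdots\delta_2=\delta_{n-1}\cdots\delta_1\tau_1$ and equivariance force the Connes-Moscovici formula
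\begin{equation}\label{cm}
\tau_n(h_1\ten\cdots\ten h_n)=T(h_1)\act(h_2\ten\cdots\ten h_n\ten1).
\end{equation}
For an arbitrary linear map $T$, this formula is well defined for $n\geq 2$ exactly when $T(\beta(r)h)=T(h)\alpha(r)$, and the relation $\tau_1\delta_0=\delta_1$ requires $T(1)=1$. We assume nothing more.

\begin{theorem}\label{single}
Let $T:H\to H$ be a linear map with $T(1)=1$ and $T(\beta(r)h)=T(h)\alpha(r)$. Define $\tau_n$ by (\ref{cm}), with $\tau_0=\id$. The following are equivalent:
\begin{itemize}
\item[1)] $H_\natural$ is a cocyclic module;
\item[2)] $\tau_n^{n+1}=\id$ for at least one $n\geq2$;
\item[3)] $T$ is a para-antipode.
\end{itemize}
The bound $n\geq2$ is sharp, even when $T$ is an antipode in the sense of Lu.
\end{theorem}

\begin{proof}
That 3) implies 1) is \cite[Theorem 3.1]{KR}, and 1) clearly implies 2). Assume 2). The hypotheses on $T$ and the $H$-linearity of $\Delta$ and $\epsilon$ give, in every degree $n\geq2$,
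$$\tau_n\delta_0=\delta_n,\qquad\tau_n\delta_i=\delta_{i-1}\tau_{n-1}\quad(2\leq i\leq n),\qquad\sigma_0\tau_n=\tau_{n-1}\sigma_1 .$$
If $\tau_n^{n+1}=\id$, it follows that
\begin{equation}\label{desc}
\delta_0=\tau_n^{n+1}\delta_0=\tau_n^n\delta_n=\tau_n\delta_1\tau_{n-1}^{n-1}.
\end{equation}
Applying $\sigma_0$, we get $\id=\tau_{n-1}\sigma_1\delta_1\tau_{n-1}^{n-1}=\tau_{n-1}^n$. By descending induction, $\tau_2^3=\id$ and $T^2=\id$.

For $n=2$, equation (\ref{desc}) now reads $\tau_2\Delta(h)=1\ten T(h)$. This completes PH3. Applying $\sigma_1$ to it gives PH2, and PH1 follows from the hypotheses.

It remains to show that $T$ is an antialgebra map. By equivariance $\tau_2(h\act(1\ten g))=g\ten T(h)$. Hence
$$\tau_2^2(g\ten h)=\tau_2^{-1}(g\ten h)=T(h)\act(1\ten g).$$
Apply $\sigma_0$. The left side becomes $T\sigma_1\tau_2(g\ten h)=T(T(g)h)$, and the right side becomes $T(h)g$. Replacing $g$ by $T(g)$, we obtain $T(gh)=T(h)T(g)$.

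For sharpness, the antipode of Example \ref{lu} has $\tau_1^2=\id$. That bialgebroid is not left Hopf, so $H_\natural$ is not cocyclic by Corollary \ref{ff}.
\end{proof}

Finally we combine Theorem \ref{main} with the three examples of Section 2.

\begin{corollary}
If $H$ is left Hopf and $R\neq[R,R]$, then $C(H,M)$ has an equivariant cocyclic structure for some $M\neq0$. If $H$ is the Hopf algebroid of Theorem \ref{none}, or that of Example \ref{lu}, then $C(H,M)$ has one only for $M=0$. \qed
\end{corollary}

\end{document}
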